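\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{notation}[theorem]{\sc Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{claim}[theorem]{}

\newcommand{\HM}{{^{H}\mathfrak{M}}}
\newcommand{\AM}{{^{A}\mathfrak{M}}}
\newcommand{\YD}{{_{H}^{H}\mathcal{YD}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\act}{\vartriangleright}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\begin{document}
\title[Bosonization for dual quasi-bialgebras]{A short proof of the bosonization theorem for dual quasi-bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardizzoni and Pavarin showed that a bialgebra $R$ in the Yetter-Drinfeld category of a dual quasi-bialgebra $H$ yields a dual quasi-bialgebra $R\#H$, and that, when $H$ has a preantipode, every dual quasi-bialgebra with a projection onto $H$ is of this form. We give a short, self-contained proof of both statements, with all the explicit formulas, using left comodules only. The axioms of $R\#H$ are read off from the tensor product of $R$-comodules. The converse follows from a single universal property of the coinvariants.
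\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a Hopf algebra and let $A$ be a bialgebra which retracts onto $H$. Radford \cite{Ra} proved that $A$ factors as $R\otimes H$, where $R$ is the space of coinvariants. Majid \cite{Ma-Bos,Ma-Com} explained the structure of $R$: it is a bialgebra in the category $\YD$ of Yetter-Drinfeld modules. Conversely, any such $R$ gives a bialgebra $R\#H$, its bosonization.

In a dual quasi-bialgebra the multiplication is associative only up to a $3$-cocycle $\omega$. The results above were carried over to quasi-Hopf algebras by Bulacu and Nauwelaerts \cite{BN}, and to dual quasi-bialgebras by Ardizzoni and Pavarin \cite{AP}. In the latter work the antipode is replaced by the preantipode of \cite{AP-Pre}. The theorem of \cite{AP} remains the standard reference in this setting, see e.g.\ \cite{LL,YZ}. Its proof passes through the category ${_{H}^{H}\mathfrak{M}_{H}^{H}}$ of Hopf bimodules. This category is equipped with two tensor products, $\otimes_H$ and $\square_H$, and each is compared with the tensor product of $\YD$ by long computations with $\omega$.\medskip

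The purpose of this paper is to prove the theorem of \cite{AP}, in the same generality, without any of these comparisons. Hopf bimodules do not appear. There are two steps.
\begin{itemize}
\item Given $R$, every $R$-comodule in $\HM$ is a comodule over $B=R\otimes H$, and $B$ coacts on a tensor product of $R$-comodules through its multiplication. Applying counits to this fact gives the axioms of a dual quasi-bialgebra.
\item Given $A$, the coinvariants $R$ form a left $A$-comodule, and an $A$-colinear map into $R\otimes V$, for $V\in\HM$, is determined by its composite with $\eps\otimes V$. All the structure maps of $R$ are $A$-colinear. So each axiom for $R$ may be tested after applying $\eps$, where it is immediate.
\end{itemize}
We take for granted only that $\HM$ is monoidal, and Mac Lane's coherence theorem. The cocycle identity is used in just one computation, in Lemma \ref{lem:tau}.\medskip

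The ideas have the following sources. Recovering a bosonization from its (co)representations is Majid's method \cite{Ma-Bos,Ma-Tan}, used by Klim \cite{Kl} for quasitriangular quasi-Hopf algebras. The closest earlier work is that of Brugui\`eres, Lack and Virelizier \cite[Section 5]{BLV}, who represent augmented Hopf monads, and bimonads with a regular augmentation, by bialgebras in the (lax) center. Lemma \ref{lem:tensor} is the dual of their construction of a bimonad from such a bialgebra, and Lemma \ref{lem:lift} plays the part of their regularity condition. The latter lemma is a projection formula for comodule induction, in the sense of \cite{FLP}. A related reconstruction theorem for finite tensor categories is due to Lentner and Mombelli \cite{LM}. Lemma \ref{lem:tau}, with its formula for $\tau$, is a special case of the structure theorem of \cite{AP-Pre}, and Lemma \ref{lem:center} is a form of \cite[Theorem A.2]{AP}. All four lemmas are proved below. Our contribution is to realize the categorical mechanism directly on the subspace $R\subseteq A$. No monads, coends or reconstruction theorems are then needed, and the formulas of \cite{AP} come out as they stand.\medskip

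The sections are arranged as follows. Section \ref{S2} fixes definitions and conventions. In Section \ref{S3} we write the axioms of a bialgebra $R$ in $\YD$ as identities between morphisms, and we form tensor products of $R$-comodules. Section \ref{S4} contains the two main results, Theorems \ref{teo:boso} and \ref{teo:proj}. In Section \ref{S5} we determine which projections come from bosonizations when no preantipode is available.

\section{Preliminaries}\label{S2}

We work over a field $\Bbbk$, with no finiteness assumptions. We write $h_1\otimes h_2$ for comultiplications and $\rho_V(v)=v_{-1}\otimes v_0$ for left coactions.

\begin{definition}
A \emph{dual quasi-bialgebra} is a coalgebra $(H,\Delta_H,\eps_H)$ with coalgebra maps $m_H:H\otimes H\to H$, $h\otimes k\mapsto hk$, and $u_H:\Bbbk\to H$, $1\mapsto 1_H$, and with a convolution invertible map $\omega=\omega_H:H^{\otimes3}\to\Bbbk$. It is required that $1_Hh=h=h1_H$, that $\omega(h,k,l)=\eps_H(h)\eps_H(k)\eps_H(l)$ if one of the arguments is $1_H$, and that
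\begin{gather}
\omega(x_1,y_1,z_1t_1)\,\omega(x_2y_2,z_2,t_2)=\omega(y_1,z_1,t_1)\,\omega(x_1,y_2z_2,t_2)\,\omega(x_2,y_3,z_3),\label{cocycle}\\
x_1(y_1z_1)\,\omega(x_2,y_2,z_2)=\omega(x_1,y_1,z_1)\,(x_2y_2)z_2.\label{qass}
\end{gather}
A \emph{morphism} is a coalgebra map preserving multiplication, unit and $\omega$. A \emph{preantipode} \cite{AP-Pre} is a linear map $S:H\to H$ such that
\begin{align}
S(h_1)_1h_2\otimes S(h_1)_2&=1_H\otimes S(h),\label{S-1}\\
S(h_2)_1\otimes h_1S(h_2)_2&=S(h)\otimes 1_H,\label{S-2}\\
\omega(h_1,S(h_2),h_3)&=\eps_H(h).\label{S-3}
\end{align}
\end{definition}

From now on $H$ is a dual quasi-bialgebra. The category $\HM$ of left $H$-comodules is monoidal, with $\rho(v\otimes w)=v_{-1}w_{-1}\otimes v_0\otimes w_0$, unit $\Bbbk$, the usual unit constraints, and
\begin{equation}\label{assoc}
a_{U,V,W}((u\otimes v)\otimes w)=\omega^{-1}(u_{-1},v_{-1},w_{-1})\,u_0\otimes(v_0\otimes w_0).
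\end{equation}
We regard $H$ as an object of $\HM$ via $\Delta_H$. Then $m_H$ and $u_H$ are morphisms in $\HM$.

\begin{notation}\label{not:strict}
For objects and morphisms of a monoidal category of comodules, juxtaposition denotes the tensor product, an object stands for its identity, and composition is always written $\circ$. In such formulas brackets and constraints are omitted. By the coherence theorem \cite[Chapter VII, Section 2]{ML}, all ways of restoring them agree, and one may compute as in a strict monoidal category. Formulas written with $\otimes$ or with elements are formulas in vector spaces and hide no constraints.
\end{notation}

\begin{claim}\label{coeff}
For $V\in\HM$ and $\xi\in V^*$, set
\[
g_\xi:=(H\otimes\xi)\circ\rho_V:V\to H .
\]
This is a morphism in $\HM$ with $\eps_H\circ g_\xi=\xi$. For $\eta\in W^*$ we have $g_{\xi\otimes\eta}=m_H\circ(g_\xi\otimes g_\eta)$. An identity between linear maps with values in $N\otimes V$ holds if it holds after applying every $N\otimes\xi$. Likewise the functionals $\xi\otimes\eta$ suffice for $N\otimes V\otimes W$.
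\end{claim}

\section{Bialgebras in the Yetter-Drinfeld category}\label{S3}

\begin{definition}[\cite{AP}]
A \emph{Yetter-Drinfeld module} is an object $M\in\HM$ with a linear map $\act:H\otimes M\to M$ such that $1_H\act x=x$ and
\begin{gather}
(h_1\act x)_{-1}h_2\otimes(h_1\act x)_0=h_1x_{-1}\otimes(h_2\act x_0),\label{YD1}\\
(hl)\act x=\left[\begin{array}{c}
\omega^{-1}(h_1,l_1,x_{-1})\,\omega(h_2,(l_2\act x_0)_{-1},l_3)\\
\omega^{-1}\big((h_3\act(l_2\act x_0)_0)_{-1},h_4,l_4\big)\,(h_3\act(l_2\act x_0)_0)_0
\end{array}\right].\label{YD2}
\end{gather}
Morphisms in $\YD$ are the colinear maps commuting with $\act$.
\end{definition}

Any linear map $\act:H\otimes M\to M$ defines a family of linear maps, natural in $V\in\HM$:
\begin{equation}\label{c}
c_{V,M}:V\otimes M\to M\otimes V,\qquad v\otimes x\mapsto(v_{-1}\act x)\otimes v_0 .
\end{equation}

\begin{lemma}\label{lem:center}
Let $M\in\HM$. Then $(M,\act)$ belongs to $\YD$ if and only if all the $c_{V,M}$ are colinear, $c_{\Bbbk,M}=\Id$, and $c_{VW,M}=(c_{V,M}\,W)\circ(V\,c_{W,M})$. A colinear map $f:M\to N$ commutes with $\act$ if and only if $(fV)\circ c_{V,M}=c_{V,N}\circ(Vf)$ for all $V$.
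\end{lemma}

\begin{proof}
If $t_V:V\otimes M\to N\otimes V$ is a family of linear maps natural in $V$, then
\[
(N\otimes\xi)\circ t_V=(N\otimes\eps_H)\circ t_H\circ(g_\xi\otimes M).
\]
So two such families coincide if they do for $V=H$ after applying $\eps_H$. The same holds for families in two variables $V,W$. This reduction turns colinearity of $c_{V,M}$ into \eqref{YD1}. It turns
\[
c_{V\otimes W,M}=a_{M,V,W}\circ(c_{V,M}\otimes W)\circ a^{-1}_{V,M,W}\circ(V\otimes c_{W,M})\circ a_{V,W,M}
\]
into \eqref{YD2}, and the condition on $f$ into $f(h\act x)=h\act f(x)$. Finally, $c_{\Bbbk,M}=\Id$ says that $1_H\act x=x$.
\end{proof}

As in \cite{AP}, the pre-braided monoidal structure of $\YD$ is by definition that of the weak center of $\HM$. The constraints are those of $\HM$, the unit $\Bbbk$ has $c_{V,\Bbbk}=\Id$, the action on $MN$ is determined by $c_{V,MN}=(M\,c_{V,N})\circ(c_{V,M}\,N)$, and the pre-braiding is $c_{M,N}$.

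\begin{claim}\label{axioms}
By Lemma \ref{lem:center}, a \emph{bialgebra in} $\YD$ is an object $R\in\HM$ with a map $\act$, such that the maps $c_V:=c_{V,R}$ are colinear, together with morphisms $m:RR\to R$, $u:\Bbbk\to R$, $\Delta:R\to RR$, $\eps:R\to\Bbbk$ in $\HM$ satisfying, for all $V,W\in\HM$,
\begin{gather}
c_\Bbbk=\Id,\qquad c_{VW}=(c_V\,W)\circ(V\,c_W),\tag{B1}\\
c_V\circ(Vm)=(mV)\circ(R\,c_V)\circ(c_V\,R),\tag{B2}\\
c_V\circ(Vu)=uV,\tag{B3}\\
(\Delta V)\circ c_V=(R\,c_V)\circ(c_V\,R)\circ(V\Delta),\tag{B4}\\
(\eps V)\circ c_V=V\eps,\tag{B5}\\
m\circ(mR)=m\circ(Rm),\qquad m\circ(uR)=\Id=m\circ(Ru),\tag{B6}\\
(\Delta R)\circ\Delta=(R\Delta)\circ\Delta,\qquad(\eps R)\circ\Delta=\Id=(R\eps)\circ\Delta,\tag{B7}\\
\Delta\circ m=(mm)\circ(R\,c_R\,R)\circ(\Delta\Delta),\qquad\Delta\circ u=uu,\tag{B8}\\
\eps\circ m=\eps\eps,\qquad\eps\circ u=\Id.\tag{B9}
\end{gather}
Here (B2)--(B5) say that $m,u,\Delta,\eps$ are morphisms in $\YD$. We write $r\cdot s=m(r\otimes s)$, $1_R=u(1)$ and $\Delta(r)=r^1\otimes r^2$.
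\end{claim}

\subsection{Tensor products of $R$-comodules}

Let $R$ be a bialgebra in $\YD$. An \emph{$R$-comodule} is an object $X\in\HM$ with a morphism $\delta_X:X\to RX$ in $\HM$ such that $(\Delta X)\circ\delta_X=(R\,\delta_X)\circ\delta_X$ and $(\eps X)\circ\delta_X=\Id$. Morphisms of $R$-comodules are morphisms in $\HM$ commuting with $\delta$. For example, $\Bbbk$ is an $R$-comodule via $u$, and $RV$ is one via $\Delta V$, for any $V\in\HM$. The map $\delta_X:X\to RX$ is a morphism of $R$-comodules, and so is $Rg$ for any morphism $g$ in $\HM$. Define, naturally in $V$ and $W$,
\[
\mu_{V,W}:=(mVW)\circ(R\,c_V\,W):RVRW\to RVW .
\]

\begin{lemma}\label{lem:tensor}
If $X,Y$ are $R$-comodules, then so is $XY$, via $\delta_{XY}:=\mu_{X,Y}\circ(\delta_X\,\delta_Y)$. The constraints of $\HM$ between tensor products of $R$-comodules are morphisms of $R$-comodules.
\end{lemma}

\begin{proof}
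Using (B8), then (B4), then (B1), we get
\begin{align*}
(\Delta VW)\circ\mu_{V,W}
&=(mmVW)\circ(R\,c_R\,RVW)\circ(\Delta\Delta VW)\circ(R\,c_V\,W)\\
&=(mmVW)\circ(R\,c_R\,c_V\,W)\circ(RR\,c_V\,RW)\circ(\Delta V\Delta W)\\
&=(mmVW)\circ(RRR\,c_V\,W)\circ(R\,c_{RV}\,RW)\circ(\Delta V\Delta W)\\
&=(R\,\mu_{V,W})\circ\mu_{RV,RW}\circ(\Delta V\Delta W).
\end{align*}
By coassociativity of $\delta_X,\delta_Y$ and naturality of $\mu$, it follows that
\[
(\Delta XY)\circ\delta_{XY}=(R\,\mu_{X,Y})\circ(R\,\delta_X\,\delta_Y)\circ\mu_{X,Y}\circ(\delta_X\,\delta_Y)=(R\,\delta_{XY})\circ\delta_{XY}.
\]
Counitality holds because $(\eps VW)\circ\mu_{V,W}=\eps V\eps W$, by (B9) and (B5).

Next, by (B1) for the first line and (B2) for the second,
\begin{align*}
\mu_{UV,W}\circ(\mu_{U,V}\,RW)&=\big((m\circ(mR))\,UVW\big)\circ(RR\,c_U\,VW)\circ(R\,c_U\,c_V\,W),\\
\mu_{U,VW}\circ(RU\,\mu_{V,W})&=\big((m\circ(Rm))\,UVW\big)\circ(RR\,c_U\,VW)\circ(R\,c_U\,c_V\,W).
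\end{align*}
These agree by (B6), so $\delta_{(XY)Z}=\delta_{X(YZ)}$. With the constraints restored, this says that $a_{X,Y,Z}$ is a morphism of $R$-comodules. Finally, (B1), (B3) and (B6) give $\delta_{\Bbbk X}=\delta_X=\delta_{X\Bbbk}$.
\end{proof}

\section{The main results: bosonizations and projections}\label{S4}

\subsection{The bosonization}

Let $R$ be a bialgebra in $\YD$. Let $B$ be the $R$-comodule $RH$, with $\delta_B=\Delta H$. Consider the following morphisms in $\HM$:
\[
m_B:=(R\,m_H)\circ\mu_{H,H}=(m\,m_H)\circ(R\,c_H\,H),\qquad u_B:=u\,u_H,\qquad\pi_B:=\eps H,\qquad\sigma_B:=uH .
\]
For an $R$-comodule $X$, define the linear map
\[
\lambda_X:=(R\otimes\rho_X)\circ\delta_X:X\to R\otimes H\otimes X=B\otimes X,\qquad\lambda_X(x)=x_{[-1]}\otimes x_{[0]}.
\]
Morphisms of $R$-comodules commute with $\lambda$. Set
\[
\Delta_B:=\lambda_B,\qquad\eps_B:=\eps_H\circ\pi_B,\qquad\omega_B:=\omega\circ(\pi_B\otimes\pi_B\otimes\pi_B).
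\]

\begin{lemma}\label{lem:lambda}
The triple $(B,\Delta_B,\eps_B)$ is a coalgebra. Every $R$-comodule $X$ is a left $B$-comodule via $\lambda_X$, and $(\pi_B\otimes X)\circ\lambda_X=\rho_X$. Moreover, for $R$-comodules $X,Y$,
\begin{equation}\label{product}
\lambda_{XY}(x\otimes y)=m_B(x_{[-1]}\otimes y_{[-1]})\otimes x_{[0]}\otimes y_{[0]}.
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in X^*$, the map
\[
f_\xi:=(B\otimes\xi)\circ\lambda_X=(R\,g_\xi)\circ\delta_X:X\to B
\]
is a composite of morphisms of $R$-comodules. Hence $\Delta_B\circ f_\xi=(B\otimes f_\xi)\circ\lambda_X$. Also $\pi_B\circ f_\xi=g_\xi$, so $\eps_B\circ f_\xi=\xi$. Since $\xi$ is arbitrary,
\[
(\Delta_B\otimes X)\circ\lambda_X=(B\otimes\lambda_X)\circ\lambda_X,\qquad(\pi_B\otimes X)\circ\lambda_X=\rho_X,\qquad(\eps_B\otimes X)\circ\lambda_X=\Id .
\]
Taking $X=B$ gives all the coalgebra axioms except one counit law. For that one, note that $g_{\eps_B}=\pi_B$ because $\pi_B$ is colinear, so that
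\[
(B\otimes\eps_B)\circ\Delta_B=f_{\eps_B}=(R\eps H)\circ(\Delta H)=\Id .
\]
Finally, for $\eta\in Y^*$, by \ref{coeff} and naturality of $\mu$,
\[
f_{\xi\otimes\eta}=(R\,m_H)\circ(R\,g_\xi\,g_\eta)\circ\mu_{X,Y}\circ(\delta_X\,\delta_Y)=(R\,m_H)\circ\mu_{H,H}\circ(f_\xi\,f_\eta)=m_B\circ(f_\xi\otimes f_\eta).
\]
This is \eqref{product} followed by $B\otimes\xi\otimes\eta$.
\end{proof}

\begin{theorem}[Ardizzoni--Pavarin]\label{teo:boso}
Let $H$ be a dual quasi-bialgebra and let $R$ be a bialgebra in $\YD$. Then $B=R\otimes H$ is a dual quasi-bialgebra, denoted by $R\#H$, with unit $1_R\otimes1_H$ and
\begin{align*}
(r\otimes h)(s\otimes k)&=\left[\begin{array}{c}
\omega^{-1}(r_{-2},h_1,s_{-2}k_1)\,\omega(h_2,s_{-1},k_2)\\
\omega^{-1}((h_3\act s_0)_{-2},h_4,k_3)\,\omega(r_{-1},(h_3\act s_0)_{-1},h_5k_4)\\
r_0\cdot(h_3\act s_0)_0\otimes h_6k_5
\end{array}\right],\\
\Delta_B(r\otimes h)&=\omega^{-1}(r^1_{-1},r^2_{-2},h_1)\,(r^1_0\otimes r^2_{-1}h_2)\otimes(r^2_0\otimes h_3),\\
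\eps_B(r\otimes h)&=\eps(r)\eps_H(h),\\
\omega_B(r\otimes h,s\otimes k,t\otimes l)&=\eps(r)\eps(s)\eps(t)\,\omega(h,k,l).
\end{align*}
Moreover $\sigma_B:H\to B$ and $\pi_B:B\to H$ are morphisms of dual quasi-bialgebras, and $\pi_B\circ\sigma_B=\Id$.
\end{theorem}

\begin{proof}
The displayed maps are the ones defined above. Indeed, with the constraints restored, $\Delta_B=(R\otimes\rho_B)\circ a_{R,R,H}\circ(\Delta\otimes H)$ and
\[
m_B=(m\otimes H)\circ a^{-1}_{R,R,H}\circ\Big(R\otimes\big[(R\otimes m_H)\circ a_{R,H,H}\circ(c_H\otimes H)\circ a^{-1}_{H,R,H}\big]\Big)\circ a_{R,H,R\otimes H},
\]
and each constraint contributes one factor $\omega^{\pm1}$, by \eqref{assoc}.

By Lemma \ref{lem:lambda}, $B$ is a coalgebra and $(\pi_B\otimes\pi_B)\circ\Delta_B=(H\otimes\pi_B)\circ\rho_B=\Delta_H\circ\pi_B$. So $\pi_B$ is a coalgebra map. By (B9) and (B5) it preserves multiplication and unit. Therefore $\eps_B$ is multiplicative, and $\omega_B$ inherits from $\omega$ convolution invertibility, normalization and \eqref{cocycle}.

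The remaining axioms come from Lemmas \ref{lem:tensor} and \ref{lem:lambda}. Let $x,y,z\in B$.

\emph{Multiplication.} By \eqref{product}, $\lambda_{BB}(x\otimes y)=x_1y_1\otimes x_2\otimes y_2$. Coassociativity of this coaction reads
\[
\Delta_B(x_1y_1)\otimes x_2\otimes y_2=x_1y_1\otimes x_2y_2\otimes x_3\otimes y_3 .
\]
Applying $\eps_B$ to the last two factors shows that $m_B$ is comultiplicative.

\emph{Unit.} Since $\Bbbk$ is a $B$-comodule with $\lambda_\Bbbk(1)=1_B\otimes1$, the element $1_B=1_R\otimes1_H$ is grouplike. The unit constraints of $B$ commute with $\lambda$, so $1_Bx_1\otimes x_2=x_1\otimes x_2=x_11_B\otimes x_2$. Hence $1_Bx=x=x1_B$.

\emph{Quasi-associativity.} Since $\rho_B=(\pi_B\otimes B)\circ\Delta_B$, we have
\[
a_{B,B,B}((x\otimes y)\otimes z)=\omega_B^{-1}(x_1,y_1,z_1)\,x_2\otimes(y_2\otimes z_2).
\]
This map commutes with $\lambda$. Write this out using \eqref{product} and apply $\eps_B$ to the last three factors. The result is
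\[
\omega_B^{-1}(x_1,y_1,z_1)\,x_2(y_2z_2)=(x_1y_1)z_1\,\omega_B^{-1}(x_2,y_2,z_2),
\]
which is equivalent to \eqref{qass}.

It remains to consider $\sigma_B$. It is unital, and multiplicative by (B3) and (B6). By (B8), $\delta_B\circ\sigma_B=u\,\sigma_B$, so $\Delta_B(\sigma_B(h))=1_R\otimes h_1\otimes\sigma_B(h_2)$ and $\sigma_B$ is comultiplicative. By (B9), $\pi_B\circ\sigma_B=\Id$, so $\sigma_B$ also preserves the counit and $\omega$.
\end{proof}

\subsection{Dual quasi-bialgebras with a projection}

Let $\sigma:H\to A$ and $\pi:A\to H$ be morphisms of dual quasi-bialgebras with $\pi\circ\sigma=\Id$. We identify $H$ with $\sigma(H)\subseteq A$ and write $\bar a=\pi(a)$. We write $\omega$ for $\omega_A$ too, so that $\omega(a,b,c)=\omega(\bar a,\bar b,\bar c)$. Set
\[
R:=\{r\in A\mid r_1\otimes\bar r_2=r\otimes1_H\},\qquad\kappa:R\otimes H\to A,\quad r\otimes h\mapsto rh .
\]
The subspace $R$ contains $1_A$ and is closed under multiplication. For $r\in R$ we have $\bar r=\eps_A(r)1_H$ and $r_1\otimes r_2\otimes\bar r_3=r_1\otimes r_2\otimes 1_H$. The last equality says that $\Delta_A(R)\subseteq A\otimes R$, so $R$ is a \emph{left $A$-comodule}.

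\begin{lemma}\label{lem:tau}
If $H$ has a preantipode $S$, then
\begin{equation}\label{tau}
\tau(a):=\omega(a_1,S(\bar a_3)_1,a_4)\,a_2S(\bar a_3)_2
\end{equation}
defines a map $\tau:A\to R$ such that, for $a\in A$, $r\in R$, $h\in H$,
\begin{equation}\label{T}
\tau(a_1)\bar a_2=a\qquad\text{and}\qquad\tau(rh)=\eps_H(h)r .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{S-2},
\[
\tau(a)_1\otimes\pi(\tau(a)_2)=\omega(a_1,S(\bar a_4)_1,a_5)\,a_2S(\bar a_4)_2\otimes\bar a_3S(\bar a_4)_3=\tau(a)\otimes1_H,
\]
so $\tau(a)\in R$. By \eqref{qass}, \eqref{S-1} and \eqref{S-3}, in this order,
\begin{align*}
\tau(a_1)\bar a_2&=\omega(a_1,S(\bar a_3)_1,\bar a_4)\,(a_2S(\bar a_3)_2)\bar a_5\\
&=a_1(S(\bar a_3)_1\bar a_4)\,\omega(a_2,S(\bar a_3)_2,\bar a_5)=a_1\,\omega(\bar a_2,S(\bar a_3),\bar a_4)=a .
\end{align*}
For $r\in R$ and $h,k\in H$, \eqref{qass} gives $(rh)k=\omega^{-1}(r_1,h_1,k_1)\,r_2(h_2k_2)$. Also, \eqref{cocycle} can be rewritten as
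\[
\omega(x_1y_1,z_1,t)\,\omega^{-1}(x_2,y_2,z_2)=\omega^{-1}(x_1,y_1,z_1t_1)\,\omega(y_2,z_2,t_2)\,\omega(x_2,y_3z_3,t_3).
\]
Therefore
\begin{align*}
\tau(rh)&=\omega(r_1h_1,S(h_3)_1,h_4)\,(r_2h_2)S(h_3)_2\\
&\overset{\eqref{qass}}{=}\omega(r_1h_1,S(h_4)_1,h_5)\,\omega^{-1}(r_2,h_2,S(h_4)_2)\,r_3(h_3S(h_4)_3)\\
&\overset{\eqref{S-2}}{=}\omega(r_1h_1,S(h_3)_1,h_4)\,\omega^{-1}(r_2,h_2,S(h_3)_2)\,r_3\\
&\overset{\eqref{cocycle}}{=}\omega^{-1}(r_1,h_1,S(h_4)_1h_5)\,\omega(h_2,S(h_4)_2,h_6)\,\omega(r_2,h_3S(h_4)_3,h_7)\,r_3\\
&\overset{\eqref{S-1}}{=}\omega(h_1,S(h_3)_1,h_4)\,\omega(r_1,h_2S(h_3)_2,h_5)\,r_2\\
&\overset{\eqref{S-2}}{=}\omega(h_1,S(h_2),h_3)\,r\overset{\eqref{S-3}}{=}\eps_H(h)r .\qedhere
\end{align*}
\end{proof}

The preantipode will not be used again: only \eqref{T} matters.

\begin{claim}\label{functors}
Through $\pi$, every $A$-comodule is an $H$-comodule. Through $\sigma$, every $H$-comodule $V$ becomes an $A$-comodule $\wt V$, whose underlying $H$-comodule is $V$ again. Both functors leave vector spaces and linear maps unchanged. Since $\pi$ and $\sigma$ preserve multiplication, unit and $\omega$, both are strict monoidal. Thus a composite written as in Notation \ref{not:strict} in $\AM$ is the same linear map when read in $\HM$.

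In particular $R$ is an $H$-comodule, and the restriction $\eps:R\to\Bbbk$ of $\eps_A$ is $H$-colinear. We distinguish the $A$-comodule $R$, with coaction $r\mapsto r_1\otimes r_2$, from $\wt R$, with coaction $r\mapsto\bar r_1\otimes r_2$.
\end{claim}

For $V\in\HM$, let
\[
\varphi_V:=(\kappa\otimes V)\circ(R\otimes\rho_V):R\otimes V\to A\otimes V,\qquad r\otimes v\mapsto rv_{-1}\otimes v_0 .
\]

\begin{lemma}\label{lem:lift}
Let $\tau:A\to R$ be a linear map satisfying \eqref{T}. Let $X\in\AM$ and $V\in\HM$, and let $g:X\to V$ be $H$-colinear. Then there is exactly one $A$-colinear map $f:X\to R\wt V$ such that $(\eps V)\circ f=g$. We call it the \emph{lift} of $g$. It satisfies
\begin{equation}\label{lift}
f(x)=\tau(x_{-1})\otimes g(x_0),\qquad\varphi_V(f(x))=x_{-1}\otimes g(x_0),
\end{equation}
where $x_{-1}\otimes x_0$ denotes the $A$-coaction.
\end{lemma}

\begin{proof}
Give $A\otimes V$ the coaction $\Delta_A\otimes V$. Then $\varphi_V:R\wt V\to A\otimes V$ is $A$-colinear, and $(\eps_A\otimes V)\circ\varphi_V=\eps V$. By \eqref{T}, $(\tau\otimes V)\circ\varphi_V=\Id$.

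If $f$ is a lift, then $\varphi_V\circ f$ is $A$-colinear and its composite with $\eps_A\otimes V$ is $g$. This forces the second formula in \eqref{lift}, and applying $\tau\otimes V$ gives the first.

Conversely, define $f$ by the first formula. By $H$-colinearity of $g$ and \eqref{T},
\[
\varphi_V(f(x))=\tau(x_{-2})\,\pi(x_{-1})\otimes g(x_0)=x_{-1}\otimes g(x_0).
\]
So $\varphi_V\circ f$ is $A$-colinear. As $\varphi_V$ is injective and $A$-colinear, $f$ is $A$-colinear. Applying $\eps_A\otimes V$ gives $(\eps V)\circ f=g$.
\end{proof}

\begin{theorem}[Ardizzoni--Pavarin]\label{teo:proj}
Let $A$ be a dual quasi-bialgebra with a projection onto a dual quasi-bialgebra $H$ having a preantipode, and let $\tau$ be given by \eqref{tau}. Then $R$ is a bialgebra in $\YD$, with
\begin{gather*}
h\act r=\tau(hr),\qquad\rho_R(r)=\pi(r_1)\otimes r_2,\qquad r\cdot s=rs,\qquad1_R=1_A,\\
\Delta(r)=\tau(r_1)\otimes\tau(r_2),\qquad\eps(r)=\eps_A(r).
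\end{gather*}
Moreover $\kappa:R\#H\to A$, $r\otimes h\mapsto rh$, is an isomorphism of dual quasi-bialgebras, with inverse $a\mapsto\tau(a_1)\otimes\pi(a_2)$.
\end{theorem}

\begin{proof}
\emph{The structure maps.} The maps $m:RR\to R$ and $u:\Bbbk\to R$ are $A$-colinear, because $m_A$ and $u_A$ are coalgebra maps. For the same reason they satisfy (B9). By \eqref{lift}, the lift of $V\eps:\wt VR\to V$ is
\[
c_V:\wt VR\to R\wt V,\qquad v\otimes r\mapsto\tau(v_{-1}r)\otimes v_0=(v_{-1}\act r)\otimes v_0,
\]
which is the map \eqref{c}. The lift of $\Id:R\to R$ is
\[
\Delta:R\to R\wt R,\qquad r\mapsto\tau(r_1)\otimes r_2=\tau(r_1)\otimes\tau(r_2),
\]
where we used $\Delta_A(R)\subseteq A\otimes R$ and $\tau|_R=\Id$. All these maps are $A$-colinear, hence $H$-colinear. By construction we have
\begin{equation}\label{rules}
\eps\circ m=\eps\eps,\qquad\eps\circ u=\Id,\qquad(\eps V)\circ c_V=V\eps,\qquad(\eps R)\circ\Delta=\Id .
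\end{equation}
These are (B9), (B5) and one counit law in (B7).

\emph{The axioms.} In each remaining identity of \ref{axioms}, both sides are $A$-colinear maps with the source and target listed below. The target has the form $R\wt U$. On the leftmost factor $R$ one uses the $A$-colinear maps just described, and on factors carrying a tilde one uses that $H$-colinear maps are $A$-colinear there, by \ref{functors}. By \eqref{rules}, composing either side with $\eps U$ gives the map in the last column.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{identity}&\text{source and target in }\AM&\text{common composite}\\\hline
\text{(B1), first}&R\to R&\eps\\
\text{(B1), second}&\wt V\wt WR\to R\wt V\wt W&VW\eps\\
\text{(B2)}&\wt VRR\to R\wt V&V\eps\eps\\
\text{(B3)}&\wt V\to R\wt V&\Id\\
\text{(B4)}&\wt VR\to R\wt R\wt V&c_V\\
\text{(B6), associativity}&RRR\to R&\eps\eps\eps\\
\text{(B6), unit laws}&R\to R&\eps\\
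\text{(B7), coassociativity}&R\to R\wt R\wt R&\Delta\\
\text{(B7), }(R\eps)\circ\Delta=\Id&R\to R&\eps\\
\text{(B8), first}&RR\to R\wt R&m\\
\text{(B8), second}&\Bbbk\to R\wt R&u
\end{array}
\]
We spell out the two longest cases. The right-hand side of (B4) is
\[
\wt VR\xrightarrow{V\Delta}\wt VR\wt R\xrightarrow{c_VR}R\wt V\wt R\xrightarrow{Rc_V}R\wt R\wt V,
\]
and its composite with $\eps RV$ is $c_V\circ(V\eps R)\circ(V\Delta)=c_V$. The right-hand side of the first identity in (B8) is
\[
RR\xrightarrow{\Delta\Delta}R\wt RR\wt R\xrightarrow{Rc_RR}RR\wt R\wt R\xrightarrow{mm}R\wt R,
\]
and its composite with $\eps R$ is $m\circ(\eps R\eps R)\circ(\Delta\Delta)=m$.

By uniqueness of lifts, all the identities hold. So $R$ is a bialgebra in $\YD$, and we may form $B=R\#H$.

\emph{The isomorphism.} Let $\kappa'(a)=\tau(a_1)\otimes\bar a_2$. By \eqref{T}, $\kappa\circ\kappa'=\Id$ and $\kappa'(rh)=\tau(rh_1)\otimes h_2=r\otimes h$. The map $\kappa:R\wt H\to A$ is $A$-colinear and unital, and $\pi\circ\kappa=\eps H=\pi_B$. The last equality shows that $\kappa$ preserves the counit and $\omega$.

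Both $m_B=(m\,m_H)\circ(R\,c_H\,H)$ and $\kappa^{-1}\circ m_A\circ(\kappa\kappa)$ are $A$-colinear maps $R\wt HR\wt H\to R\wt H$. Since $\pi_B$ and $\pi$ are multiplicative, both are lifts of $m_H\circ(\pi_B\,\pi_B)$. So they coincide, and $\kappa$ is multiplicative.

Finally, $\delta_B=\Delta H:R\wt H\to R\wt R\wt H=R\wt B$ is $A$-colinear, and it is the lift of $\Id:R\wt H\to B$. By \eqref{lift}, the map $\varphi_B\circ\delta_B=(\kappa\otimes B)\circ\Delta_B$ is the $A$-coaction of $R\wt H$. Hence
\[
(\kappa\otimes\kappa)(\Delta_B(r\otimes h))=r_1h_1\otimes r_2h_2=\Delta_A(rh),
\]
and $\kappa$ is comultiplicative.
\end{proof}

\section{Applications}\label{S5}

The proof also shows exactly what is needed in place of a preantipode.

\begin{corollary}
Let $A$ be a dual quasi-bialgebra with a projection $(\sigma,\pi)$ onto an arbitrary dual quasi-bialgebra $H$. The following are equivalent.
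\begin{enumerate}
\item[$(i)$] There are a bialgebra $Q$ in $\YD$ and an isomorphism of dual quasi-bialgebras $B=Q\#H\to A$ which carries $(\sigma_B,\pi_B)$ to $(\sigma,\pi)$.
\item[$(ii)$] The map $\kappa:R\otimes H\to A$ is bijective.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume $(ii)$. Then $\tau:=(R\otimes\eps_H)\circ\kappa^{-1}$ satisfies $\tau(rh)=\eps_H(h)r$. For $a=rh$ we get $\tau(a_1)\bar a_2=\tau(rh_1)h_2=a$. So \eqref{T} holds and the proof of Theorem \ref{teo:proj} applies. Clearly $\kappa\circ\sigma_B=\sigma$ and $\pi\circ\kappa=\pi_B$.

Assume $(i)$. We may take $A=B$. Since $\pi_B$ is $H$-colinear,
\[
(B\otimes\pi_B)\circ\Delta_B=(Q\otimes\Delta_H)\circ(Q\otimes\pi_B)\circ\delta_B=Q\otimes\Delta_H .
\]
Thus $R=Q\otimes1_H$. By (B3) and (B6), $m_B\circ(Q\,u_H\,u\,H)=\Id$, that is, $(q\otimes1_H)\sigma_B(h)=q\otimes h$. So $\kappa$ is bijective.
\end{proof}

\begin{remark}
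Suppose that the coradical $H$ of a dual quasi-bialgebra $A$ is a dual quasi-subbialgebra with a preantipode. It is shown in \cite[Section 6]{AP} that the associated graded coalgebra $\mathrm{gr}A$ is a dual quasi-bialgebra with a projection onto $H$. The decomposition $\mathrm{gr}A\cong R\#H$ obtained there therefore follows from Theorem \ref{teo:proj} as well.
\end{remark}

\end{document}
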